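\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[teor]{Example}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\mH}{\mathcal H}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}
\title[Critical transitions with arbitrary limit equations]
{Critical transitions for scalar nonautonomous differential equations with arbitrary limit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamics of a coercive scalar transition equation $x'=g(t,x)$ which approaches $x'=g_\pm(t,x)$ as $t\to\pm\infty$ is classified with no assumption of concavity, hyperbolicity or recurrence. Each limit equation determines an ordered, possibly infinite, set of states, and every solution joins a past state to a future state. The resulting diagrams are characterized by three conditions, and every diagram satisfying them is shown to occur. For finitely many states, the number of dynamical cases is an explicit sum of Delannoy numbers. The three concave cases and the five d-concave cases of Due\~nas, N\'u\~nez and Obaya are the values $D(1,1)$ and $D(2,1)$, and for them it is enough that one equation of each limit set be concave or d-concave. The transition equations whose diagram persists under small perturbations are also characterized.
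\end{abstract}
\maketitle

\section{Introduction}
A system driven by a changing environment may follow a stable regime for a long time and then abandon it, although the environment has changed gradually. These events, known as \emph{critical transitions} or \emph{tipping points}, are often modeled by a \emph{transition equation}
\begin{equation}\label{eq:tran}
x'=g(t,x)
\end{equation}
whose law approaches that of a \emph{past equation} $x'=g_-(t,x)$ as $t\to-\infty$ and that of a \emph{future equation} $x'=g_+(t,x)$ as $t\to\infty$. The basic problem is to list all the ways in which the solutions of \eqref{eq:tran} can connect the regimes of the past with those of the future, and to understand how one of these ways turns into another.

For autonomous limit equations, Ashwin, Perryman and Wieczorek \cite{apw} express tracking and tipping in terms of local pullback attractors. Kuehn and Longo \cite{kulo} identify scalar rate-induced tipping between hyperbolic equilibria with the collision of such an attractor and a pullback repeller, and Conley index methods are developed in \cite{bkm}. When the limit equations depend on time, the available classifications rest on convexity conditions \cite{lnor,lno,dno3,dno4}. The most general ones that we know are Theorems 4.7 and 6.4 of Due\~nas, N\'u\~nez and Obaya \cite{dno4}. Besides regularity and coercivity, they require two things:
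\begin{itemize}
\item[-] the maps $g_\pm$ are strictly concave in $x$, or their derivatives are (\emph{d-concavity});
\item[-] each limit equation has the largest possible number of hyperbolic solutions, which is two or three, respectively.
\end{itemize}
There are then three dynamical cases in the concave setting and five in the d-concave one. The later work \cite{dno6} admits one change from convexity to concavity, and it obtains critical transitions for certain families without hypotheses on the future. It does not classify the global dynamics of the transition equation.

In this paper we remove both requirements, and put nothing in their place. We only keep the regularity and coercivity assumptions, the latter in a more general form.

Let us describe the result. A bounded function which solves the future equation up to an error tending to zero is a \emph{pseudosolution}. Two pseudosolutions represent the same \emph{future state} if no uniformly strict lower or upper solution separates them. The future states, and likewise the past states, form a totally ordered set which does not depend on the transition. The solutions of \eqref{eq:tran} are also ordered, and assigning to each one its past and future states gives the \emph{diagram} of the equation. Our main result, Theorem \ref{th:main}, says that a pair of maps is the diagram of some transition equation if and only if each map is monotone, is semicontinuous in the directions prescribed by the limit equation, and takes each state with positive upper Lyapunov exponents at most once. Thus the classification is complete for every pair of limit equations, including those with infinitely many states.

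If there are finitely many states, the cases can be counted (Theorem \ref{th:count}). If these states are hyperbolic, with $n_-$ attractive ones in the past and $n_+$ repulsive ones in the future, the answer is the Delannoy number $D(n_-,n_+)$, and the hyperbolic solutions are identified in each case (Theorem \ref{th:hyp}). The classifications of \cite{dno4} correspond to $D(1,1)=3$ and $D(2,1)=5$. They remain true if concavity or d-concavity holds, not necessarily strictly, only on arbitrarily long intervals of time in the past and in the future (Corollary \ref{coro:conc}). Finally, Theorem \ref{th:fam} extends the saddle-node description of critical transitions given in \cite[Theorems 4.9 and 6.6]{dno4}, and Theorem \ref{th:pers} determines exactly which transition equations have a persistent diagram.

Several of our tools have well-known origins. The separating curves and the states are scalar nonautonomous counterparts of the isolating blocks and chain components of Conley \cite{conl}. The pseudosolutions follow the asymptotic pseudotrajectories of Bena\"im and Hirsch \cite{behi}; see also \cite{mst}, and \cite{rasm} for past and future Morse decompositions. The comparison of pullback attractive and pullback repulsive solutions comes from \cite{lnor,kulo,dno4}, and the use of ratios and cross-ratios to count solutions is classical. The main new step is the realization of every diagram. It relies on the fact that, apart from finitely many exceptions, neighboring solutions are close in time average, and hence one of them can be steered onto another by a $C^1$-small perturbation.

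Section \ref{sec:2} introduces the states. Section \ref{sec:3} contains the classification. Section \ref{sec:4} deals with finitely many states and with the concave and d-concave cases, and Section \ref{sec:5} with critical transitions.

\section{Some preliminary results}\label{sec:2}
\subsection{Transition equations and the order of their solutions}
A map $h\colon\R^2\to\R$ is \emph{$C^1$-admissible} if $h$ and $h_x$ are bounded and uniformly continuous on $\R\times J$ for every compact interval $J$. It is \emph{coercive}, with \emph{radius} $\rho>0$, if
\[
\inf\{|h(t,x)|\,:\,t\in\R,\ |x|\ge\rho\}>0.
\]
Then $h$ has constant sign on each of the half-planes $x\ge\rho$ and $x\le-\rho$. We allow the four combinations of signs, two of which are those of \cite{dno4}.

We fix two $C^1$-admissible coercive maps $g_-$ and $g_+$ whose signs on these half-planes agree. Let $\mT$ be the set of maps $g$ such that
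\begin{itemize}
\item[\bf g1] $g$ is $C^1$-admissible and coercive,
\item[\bf g2] $\lim_{t\to\pm\infty}(g(t,x)-g_\pm(t,x))=0$ uniformly on compact sets of $\R$.
\end{itemize}
The agreement of signs is necessary for $\mT$ to be nonempty. It is also sufficient, as a convex combination of $g_-$ and $g_+$ with time-dependent coefficients shows. By the mean value theorem and the uniform continuity of the derivatives, {\bf g2} also holds for $g_x-(g_\pm)_x$ (see \cite[Lemma 4.5]{dno4}).

Since solutions may blow up, we label them as follows. Let $\rho$ be a common radius of $g$ and $g_\pm$. Take $R>\rho$, $I:=[-R,R]$, and $\chi\in C^1(I,\R)$ with $\chi=1$ on $[-\rho,\rho]$, $\chi>0$ on $(-R,R)$ and $\chi(\pm R)=0$. For $s\in I$, the \emph{solution through $s$} is the solution $x_g(t,s)$ of
\[
x'=\chi(x)\,g(t,x),\qquad x(0)=s.
\]
It is globally defined and increasing in $s$. Each maximal solution of \eqref{eq:tran}, and each $x_g(\cdot,s)$ with $|s|<R$, lies in $(-\rho,\rho)$ during exactly one nonempty interval of time. Matching the solutions which agree there identifies the maximal solutions of \eqref{eq:tran} with the points of $(-R,R)$.

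As $t\to\infty$, either $x_g(t,s)$ ends in $(-\rho,\rho)$ or it tends to $\pm R$. The second alternative means that the corresponding solution of \eqref{eq:tran} escapes to $\pm\infty$. The same holds as $t\to-\infty$. Another choice of $\rho$, $R$ and $\chi$ changes the labels by a continuous bijection which is the identity near $0$, hence by an increasing homeomorphism.

\subsection{Barriers and states}
The word \emph{eventually} means for all large $t$. Let $\ph$ and $b$ be bounded $C^1$ functions defined on positive half-lines.
\begin{itemize}
\item[-] $\ph$ is a \emph{pseudosolution} if $\ph'(t)-g_+(t,\ph(t))\to0$ as $t\to\infty$.
\item[-] $b$ is an \emph{upward barrier} if $\sigma:=\liminf_{t\to\infty}(g_+(t,b(t))-b'(t))>0$.
\item[-] $b$ is a \emph{downward barrier} if $\sigma:=\liminf_{t\to\infty}(b'(t)-g_+(t,b(t)))>0$.
\end{itemize}
We call $\sigma$ the \emph{strength} of $b$. These notions do not change if $g_+$ is replaced by any $g\in\mT$. At large times, solutions can cross a barrier only in the direction that its name indicates. The constants $\pm\rho$ are barriers. Let $L\ge1$ be a bound for $|(g_+)_x|$ on $\R\times[-\rho-1,\rho+1]$.

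\begin{lema}\label{lem:sep}
Let $b$ be a barrier of strength $\sigma$, and let $u$ be a pseudosolution or a barrier of the opposite orientation. Then $\liminf_{t\to\infty}|u-b|>0$, so that $u$ is eventually on one side of $b$. If $u$ is a pseudosolution, then it is eventually in $(-\rho,\rho)$, and $\liminf_{t\to\infty}|u-b|\ge\min\{1,\sigma/L\}$.
\end{lema}
\begin{proof}
Let $b$ be upward, and let $L'>0$ bound $|(g_+)_x|$ within distance $1$ of $u$. Whenever $|u-b|\le1$,
\[
(u-b)'\ge\sigma-o(1)-L'|u-b|.
\]
So, if $\eta<\min\{1,\sigma/L'\}$, then $u-b$ eventually stays out of $[-\eta,\eta]$. The downward case is symmetric. In particular, a pseudosolution is eventually on one side of each of the constants $\pm\rho$. Being bounded, it cannot remain where $|x|\ge\rho$. Hence we can take $L'=L$ for it.
\end{proof}

Two pseudosolutions are \emph{equivalent} if they lie on the same side of every barrier. The classes are the \emph{finite future states}. Two different ones are separated by a barrier, and this orders them totally. We add a least element $-\infty$ and a greatest element $+\infty$, regarded as lying below and above every barrier, and obtain the set $\mS_+$ of \emph{future states}.

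Each barrier splits $\mS_+$ into a lower and an upper part. Such a splitting $\gamma$ is a \emph{gap}, and we write $S<\gamma$ or $S>\gamma$ for the states of each part. Any two states are separated by a gap, and there is a finite state between any two different gaps.

\begin{lema}\label{lem:gaps}
\begin{itemize}
\item[\rm(i)] All the barriers of a gap have the same orientation, which we assign to the gap.
\item[\rm(ii)] Each gap $\gamma$ has a barrier $b_\gamma$ with values in $[-\rho,\rho]$.
\item[\rm(iii)] For each $\sigma>0$, only finitely many gaps have a barrier of strength at least $\sigma$. In particular, there are countably many gaps.
\end{itemize}
\end{lema}
\begin{proof}
(i) Two barriers of opposite orientations satisfy $b_1<b_2$ on a half-line $[T,\infty)$. If $T$ is large, the region between them is forward or backward invariant for the future equation. In the first case it contains a solution defined on $[T,\infty)$. In the second one it contains solutions defined on $[T,n]$ for all $n$, and hence a limit of them. So a state lies between $b_1$ and $b_2$.

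(ii) If $b(t)\ge\rho$ for arbitrarily large $t$, then every pseudosolution lies below $b$, and $b$ determines the same gap as the constant $\rho$. The same applies to $-\rho$. Otherwise $b$ is eventually in $(-\rho,\rho)$.

(iii) Given $n$ such gaps, choose a pseudosolution between each two consecutive ones. By Lemma \ref{lem:sep}, these $n-1$ functions eventually lie in $(-\rho,\rho)$, at mutual distances greater than $\min\{1,\sigma/L\}$. This bounds $n$.
\end{proof}

For $g\in\mT$ and $s\in I$, we define $F_g(s):=\pm\infty$ if $x_g(t,s)\to\pm R$ as $t\to\infty$. Otherwise $x_g(\cdot,s)$ is a pseudosolution, and $F_g(s)$ is its state. In all cases, $F_g(s)>\gamma$ if and only if $x_g(t,s)>b_\gamma(t)$ eventually, and $F_g(s)<\gamma$ if and only if $x_g(t,s)<b_\gamma(t)$ eventually.

\subsection{Rigid and hyperbolic states}
A finite future state is \emph{rigid} if all its elements $\ph$ satisfy
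\[
\limsup_{t\to\infty}\frac1t\int_{t_0}^t(g_+)_x(r,\ph(r))\,dr>0,
\]
and it is \emph{flexible} otherwise. The state $+\infty$ is rigid if $g_+<0$ for $x\ge\rho$, that is, if the highest gap is downward. The state $-\infty$ is rigid if the lowest gap is upward.

A finite state is \emph{attractive} (resp.\ \emph{repulsive}) if it contains a pseudosolution $\ph\colon[t_0,\infty)\to\R$ for which there are $K,\beta>0$ with
\begin{equation}\label{eq:hyp}
\int_{t_1}^{t_2}(g_+)_x(r,\ph(r))\,dr\le K-\beta(t_2-t_1)\qquad\big(\text{resp. }\ge\beta(t_2-t_1)-K\big)
\end{equation}
whenever $t_0\le t_1\le t_2$. In both cases the state is \emph{hyperbolic}. As usual, a bounded solution of \eqref{eq:tran} is \emph{hyperbolic} attractive or repulsive if it satisfies the corresponding estimate, with $g_x$, on the whole line.

\begin{lema}\label{lem:hyp}
Let $S$ be hyperbolic, and let $\ph\in S$ satisfy \eqref{eq:hyp}. Then $S$ consists of the pseudosolutions $\psi$ with $\psi-\ph\to0$, and $S$ is the only state between two gaps $\gamma^-<\gamma^+$. If $S$ is attractive, then $\gamma^-$ is upward and $\gamma^+$ is downward. If $S$ is repulsive, then the orientations are the opposite ones and $S$ is rigid.
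\end{lema}
\begin{proof}
Put $a(t):=(g_+)_x(t,\ph(t))$. In the attractive and repulsive cases, respectively, define
\[
w(t):=\int_{t_0}^te^{\int_r^ta}\,dr\qquad\text{and}\qquad w(t):=\int_t^\infty e^{-\int_t^ra}\,dr .
\]
Then $w$ is eventually bounded between positive constants, and $w'=aw\pm1$. So there is $\eta_0>0$ such that $\ph+\eta w$ is a barrier, with the stated orientation, whenever $0<|\eta|\le\eta_0$. Let $\psi$ be a pseudosolution between $\ph\pm\eta_0w$. By Lemma \ref{lem:sep}, the set of $\eta\in(0,\eta_0]$ such that $\psi$ lies below $\ph+\eta w$ is open and closed, and hence it is the whole interval. The same holds from below, so $\psi-\ph\to0$. Conversely, Lemma \ref{lem:sep} shows that no barrier separates two pseudosolutions whose difference tends to $0$. They also have the same upper Lyapunov exponent, which proves the last assertion.
\end{proof}

The set $\mS_-$ of \emph{past states}, its gaps, their orientations, its rigid states and the map $P_g\colon I\to\mS_-$ are obtained by applying the same definitions to $x'=-g_-(-t,x)$ and $x'=-g(-t,x)$. The words attractive and repulsive, however, always refer to increasing time. Thus the attractive past states are rigid. Estimates \eqref{eq:hyp} survive a change of the integrand which tends to $0$, so Lemma \ref{lem:hyp} gives the following fact.

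\begin{nota}\label{rm:hyp}
A bounded solution of \eqref{eq:tran} is hyperbolic attractive (resp.\ repulsive) if and only if both its past state and its future state are attractive (resp.\ repulsive).
\end{nota}

\section{Transition equations with arbitrary limit equations}\label{sec:3}
The \emph{diagram} of $g\in\mT$ is the pair $(P_g,F_g)$. Two pairs are \emph{equivalent} if they differ by an increasing homeomorphism between their domains, and a \emph{dynamical case} is an equivalence class of diagrams. In particular, the case tells us whether a given past state is joined to a given future state by no solution, by exactly one, or by an interval of them.

A map $F\colon I\to\mS_+$ is \emph{compatible} if
\begin{itemize}
\item[\bf F1] $F$ is nondecreasing, and $F(\pm R)=\pm\infty$;
\item[\bf F2] $\{F>\gamma\}$ is open in $I$ for each upward gap $\gamma$, and $\{F<\gamma\}$ is open in $I$ for each downward gap $\gamma$;
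\item[\bf F3] the \emph{fiber} $F^{-1}(S)$ of each rigid state $S$ has at most one point.
\end{itemize}
Compatibility of $P\colon I\to\mS_-$ is defined by the same conditions. An interval is \emph{nondegenerate} if it has more than one point.

\begin{teor}\label{th:main}
A pair $(P,F)$ is equivalent to the diagram of some $g\in\mT$ if and only if $P$ and $F$ are compatible.
\end{teor}

\begin{proof}[Proof of necessity]
By time reversal it suffices to consider $F_g$, for which {\bf F1} is clear. If $\gamma$ is upward, take $T$ with $b_\gamma'<g(t,b_\gamma)$ on $[T,\infty)$. Then $F_g(s)>\gamma$ if and only if $x_g(t,s)>b_\gamma(t)$ for some $t\ge T$, which is an open condition. The downward case is symmetric, so {\bf F2} holds.

Property {\bf F3} is clear for the infinite states. Suppose that two solutions have the same finite state $S$, and that they lie in $(-\rho,\rho)$ for $t\ge T$. For $y$ between their values at time $T$, let $\ph_y\in S$ be the solution with $\ph_y(T)=y$, and put
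\[
E(t,y):=\partial_y\ph_y(t)=\exp\int_T^tg_x(r,\ph_y(r))\,dr.
\]
Then $\int E(t,y)\,dy\le2\rho$ for all $t\ge T$. Hence $\sum_{n>T} n^{-2}E(n,y)<\infty$ for almost every $y$. Since $g_x$ is bounded on the strip, $\limsup_{t\to\infty}t^{-1}\log E(t,y)\le0$ for such a $y$. So $S$ is flexible.
\end{proof}

The rest of the section proves sufficiency. We fix $g\in\mT$ and a common radius $\rho$ of $g$ and $g_\pm$, and we take $R>\rho+1$ and $\chi=1$ on $[-\rho-1,\rho+1]$.

A \emph{perturbation} is a continuous map $p\colon\R^2\to\R$, with continuous $p_x$, which vanishes for $t\le0$ and for $|x|\ge\rho+1$, and such that
\[
\|p\|_t:=\sup_{x\in\R}\big(|p(t,x)|+|p_x(t,x)|\big)\to0\quad\text{as }t\to\infty.
\]
Its \emph{size} is $\sup_t\|p\|_t$, and it \emph{starts after $T$} if it vanishes for $t\le T$. Let $\mH$ be the set of maps $g+p$. Then $\mH\subset\mT$, the same $\chi$ serves for all its elements, and $P_h=P_g$ for $h\in\mH$.

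We say that $h\in\mH$ can be \emph{freely modified} to have a property if, for all $T$ and $\ep>0$, the property holds for $h+p$ for some perturbation $p$ of size less than $\ep$ which starts after $T$. A finite succession of free modifications is a free modification. We usually keep the name $h$ for the modified map.

\subsection{Three types of perturbation}
The first one creates solutions in a given state.

\begin{lema}\label{lem:ins}
Let $h\in\mH$, let $W\subset I$ be finite, and let $S\notin F_h(W)$ be a finite state. Then $h$ can be freely modified, without changing $F_h$ on $W$, so that $F_h^{-1}(S)$ is nonempty, and nondegenerate if $S$ is flexible.
\end{lema}
\begin{proof}
Take $\ph\in S$ and put $\alpha(t):=\ph'(t)-h(t,\ph(t))$, which tends to $0$. If $S$ is rigid, put $\beta:=0$.

If $S$ is flexible, choose $\ph$ such that $A(t):=\int_{t_0}^t(g_+)_x(r,\ph(r))\,dr$ satisfies $\limsup_{t\to\infty}A(t)/t\le0$, with $t_0\ge1$. Define
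\[
e(t):=2\sup_{r\ge t}\frac{\max\{A(r),0\}+\sqrt r}{r},\qquad w(t):=\exp\Big(A(t)-\int_{t_0}^te(r)\,dr\Big).
\]
The function $e$ is continuous and nonincreasing, with limit $0$, and $w(t)\le e^{-\sqrt t}$ for $t\ge2t_0$. Therefore
\[
\beta(t):=\frac{w'(t)}{w(t)}-\frac{h(t,\ph+w)-h(t,\ph)}{w(t)}\to0 .
\]
Both $\ph$ and $\ph+w$ solve $x'=h(t,x)+\alpha(t)+\beta(t)(x-\ph(t))$, and both belong to $S$.

In either case, multiply $\alpha+\beta(x-\ph)$ by a fixed smooth cutoff function of $x-\ph(t)$, equal to $1$ near $0$, and by a function of $t$ which rises from $0$ to $1$ at a late time. The result is an arbitrarily small perturbation. By Lemma \ref{lem:sep}, its support misses the solutions through $W$ if the cutoff is narrow enough and the time is late enough.
\end{proof}

The second one moves a solution across upward gaps, separating it from the solutions below it if necessary.

\begin{lema}\label{lem:lift}
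Let $h\in\mH$ and $z\in I$, and assume that $S:=F_h(z)$ is finite and lower than all the elements of a nonempty set $\mJ\subseteq\mS_+$. Assume that every gap above $S$ and below all of $\mJ$ is upward. Let $W\subset I$ be a finite set each of whose points either is smaller than $z$ or has a state greater than or equal to all the elements of $\mJ$. Then $h$ can be freely modified, without changing $F_h$ on $W$, so that $F_h(z)$ is greater than or equal to some element of $\mJ$.
\end{lema}
\begin{proof}
We distinguish the case (a), in which $\mJ$ has at least two elements, from the case (b), in which $\mJ=\{S'\}$.

\emph{Step 1: a push.} Take a gap $\gamma^-<S$ lying above those states of $F_h(W)$ which are lower than $S$. Take a gap $\gamma^+$ between two elements of $\mJ$ in case (a), and any gap $\gamma^+$ between $S$ and $S'$ in case (b). Write $b^\pm:=b_{\gamma^\pm}$. By Lemma \ref{lem:sep}, there is $\eta\in(0,1)$ such that the solutions through the points of $W$ with state different from $S$ eventually avoid $[b^--\eta,b^++\eta]$. Let $\zeta(t,x)\in[0,1]$ be a cutoff function which is $1$ on $[b^-(t),b^+(t)]$ and $0$ outside this larger interval, with $|\zeta_x|\le2/\eta$. Choose $\sigma>0$ so that $\sigma(1+2/\eta)$ is as small as desired.

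We now define a target curve $u$. In case (b), $u:=b^+$. In case (a), Lemma \ref{lem:gaps}(iii) provides $S'\in\mJ$ with $S'<\gamma^+$ such that every gap below $S'$ having a barrier of strength at least $\sigma$ lies below all of $\mJ$. We apply Lemma \ref{lem:ins} to $S'$ and $W\cup\{z\}$, and let $u$ be a solution with state $S'$. In both cases, for $t$ beyond a large $T$,
\[
b^-<x_h(\cdot,z)<u\le b^+\qquad\text{and}\qquad u'\le h(t,u).
\]

Let $\theta(t)$ rise from $0$ to $1$ on $[T,T+1]$ and be constant before and after, and let $\xi$ be the solution through $z$ for $h+\sigma\theta\zeta$. If $\xi$ remained below $u$, it would eventually solve $\xi'=h(t,\xi)+\sigma$. It would then be a downward barrier of strength $\sigma$, with a gap above $S$ and below $S'$. Our hypothesis and the choice of $S'$ exclude this. So $\xi$ reaches $u$.

After that time we let $\theta$ decrease to $0$. This gives a compactly supported perturbation $p=\sigma\theta\zeta\ge0$, for which $\xi\ge u$ from then on. The new state of $z$ is at least $S'$ in case (a), and above $\gamma^+$ in case (b). The solutions through the points of $W$ with state different from $S$ are not affected by $p$.

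\emph{Step 2: reduction to $S\notin F_h(W)$.} Suppose that some points of $W$ have state $S$. Take $z_0<z$ greater than all of them. Then $F_h(z_0)=S$, and we construct $p$ as in Step 1 for $z_0$. Let $p$ vanish for $t\ge T'$. The future state of a solution for $h+\lambda p$ is a nondecreasing function of its value at time $T'$, and this function does not depend on $\lambda$. Let $c$ be the supremum of the values for which the state is at most $S$. Then
\[
x_h(T',z_0)\le c\le x_{h+p}(T',z_0),
\]
so $x_{h+\lambda p}(T',z_0)=c$ for some $\lambda\in[0,1]$. For $h+\lambda p$, the state of $z$ is greater than $S$, while the points smaller than $z_0$ have state at most $S$. No state has decreased, because $p\ge0$. Hence the states of $W$ are unchanged. Either the conclusion already holds, or the hypotheses hold again with $F_h(z)\notin F_h(W)$.

\emph{Step 3: conclusion when $S\notin F_h(W)$.} In case (a), one push suffices. In case (b), enumerate the gaps between $S$ and $S'$ as $\gamma_1,\gamma_2,\dots$. At stage $j$, if the state of $z$ is not yet above $\gamma_j$, apply Step 1 with $\gamma^+=\gamma_j$ and size less than $2^{-j}\ep$. Start this stage after the previous pushes have ended, at a time greater than $j$ at which the solution through $z$ is above $b_{\gamma_1},\dots,b_{\gamma_{j-1}}$. The sum of the pushes is a perturbation which does not affect the solutions through $W$. The final solution through $z$ is above each $b_{\gamma_j}$ at arbitrarily large times. So its state is above all the gaps $\gamma_j$, and hence it is at least $S'$.
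\end{proof}

For the third type we need a time average. Fix a free ultrafilter on $\N$. For $f$ bounded and continuous on $[t_0,\infty)$, let $\mean f$ be the limit of $n^{-1}\int_{t_0}^nf$ along it. This mean is linear and monotone, and it vanishes if $f\to0$. Let $\varpi$ be a continuous, concave and nondecreasing modulus of continuity of $(g_+)_x$ on $\R\times[-\rho,\rho]$, and define
\[
\kappa(d):=(2+\rho)(2\varpi(d)+d).
\]
Then $\kappa$ is increasing, and $\kappa(d)\to0$ as $d\to0$.

\begin{lema}\label{lem:steer}
Let $h\in\mH$ and $d>0$. Let $z<z'$ have finite states, and assume that $\ph:=x_h(\cdot,z)$ and $\psi:=x_h(\cdot,z')$ satisfy $\mean{\psi-\ph}\le d$. Take $y,v\in(z,z')$ and $T>0$. Then there is a perturbation $p$ of size at most $\kappa(d)$, starting after $T$ and with compact support in $\{\ph(t)<x<\psi(t)\}$, such that $x_{h+p}(t,y)=x_h(t,v)$ eventually. Consequently $F_{h+p}=F_h\circ\Phi$, where $\Phi$ is an increasing homeomorphism of $I$ which is the identity outside $(z,z')$ and satisfies $\Phi(y)=v$.
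\end{lema}
\begin{proof}
By symmetry we assume that $y<v$. We enlarge $T$ so that $\ph$ and $\psi$ lie in $(-\rho,\rho)$ for $t\ge T$. Between their graphs, put
\[
\ell(t,x):=\log\frac{x-\ph(t)}{\psi(t)-x},\qquad q(t,x):=\frac{(x-\ph(t))(\psi(t)-x)}{\psi(t)-\ph(t)},
\]
so that $\ell_xq=1$. The derivative of $\ell$ along a solution of $x'=h(t,x)$ is
\[
\frac{h(t,x)-h(t,\ph)}{x-\ph}-\frac{h(t,\psi)-h(t,x)}{\psi-x}.
\]
This is a difference of two values of $h_x(t,\cdot)$ on $[\ph,\psi]$. So its absolute value is at most $\varpi(\psi-\ph)+o(1)$.

Let $k:=2\varpi(d)+d$, let $\theta$ rise from $0$ to $1$ on $[T,T+1]$ as before, and let $\xi$ be the solution through $y$ for $h+k\theta q$. For $t\ge T+1$,
\[
\frac d{dt}\big(\ell(t,\xi(t))-\ell(t,x_h(t,v))\big)\ge k-2\varpi(\psi-\ph)-o(1).
\]
By Jensen's inequality, the right-hand side has mean at least $d>0$. Hence $\xi$ overtakes $x_h(\cdot,v)$. We then let $\theta$ decrease to $0$, and $\xi$ remains above $x_h(\cdot,v)$ because $q\ge0$. By the intermediate value theorem, there is $\lambda\in(0,1]$ such that the solution through $y$ for $h+\lambda k\theta q$ coincides with $x_h(\cdot,v)$ after the support of $\theta$.

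Finally, write $q=(\psi-\ph)\,\nu(1-\nu)$ with $\nu:=(x-\ph)/(\psi-\ph)$. Along this solution, and on the support of $\theta$, the variable $\nu$ stays in a compact subset of $(0,1)$. Replace $\nu(1-\nu)$ by a $C^1$ function which agrees with it on that subset, has compact support in $(0,1)$, takes values in $[0,1/4]$ and has derivative bounded by $2$. This gives $p$, of size at most $(2+\rho)k$. The map $\Phi$ is defined by $x_{h+p}(t,s)=x_h(t,\Phi(s))$ for large $t$.
\end{proof}

\subsection{Realization of the compatible maps}
Let $F\colon I\to\mS_+$ be compatible. An open interval $J\subset I$ is \emph{$d$-narrow} if either $F$ is constant on $J$, or $F(J)$ consists of finite states and $\mean{\psi-\ph}\le d$ for all the pseudosolutions $\ph,\psi$ whose states belong to $F(J)$. A \emph{$d$-partition} is a finite set $X\subset I$ which contains $\pm R$ and whose complementary intervals are $d$-narrow. Adding points to a $d$-partition gives a $d$-partition.

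\begin{lema}\label{lem:part}
Let $d>0$. For each $s\in I$, the intervals $(s,s+\eta)$ and $(s-\eta,s)$, when contained in $I$, are $d$-narrow if $\eta$ is small. Consequently, $d$-partitions exist.
\end{lema}
\begin{proof}
Assume that $F$ is not constant on any interval $(s,s+\eta)$. Then there is a sequence $s_n\downarrow s$ such that the states $F(s_n)$ are finite and strictly decreasing. Take $\ph_n\in F(s_n)$. The sequence $\mean{\ph_n}$ is nonincreasing and bounded, with limit $\mu$, say. Any pseudosolution with state in $F((s,s_{n+1}))$ eventually lies between $\ph_n$ and some $\ph_j$. So its mean belongs to $[\mu,\mean{\ph_n}]$, whose length tends to $0$. The left side is analogous. The last assertion follows from the compactness of $I$.
\end{proof}

We say that $h\in\mH$ is \emph{adapted} to a finite set $X$ if $F_h=F$ on $X$ and, whenever $F$ is constant on a one-sided neighborhood $[s,s+\eta]$ or $[s-\eta,s]$ of a point $s\in X$, the map $F_h$ is constant on some neighborhood of the same type. By monotonicity, adaptation is preserved if we keep the values of $F_h$ on a finite set of \emph{witnesses}: the points of $X$, and one nearby point in each of these neighborhoods.

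\begin{lema}\label{lem:add}
Let $h$ be adapted to a $d$-partition $X$, let $y\in I\setminus X$, and take $T,\ep>0$. There is a perturbation $p$, starting after $T$ and of size less than $\kappa(d)+\ep$, such that $h+p$ is adapted to $X\cup\{y\}$. If $F$ is constant on the component $J=(s_1,s_2)$ of $y$ in $I\setminus X$, the size can be made less than $\ep$.
\end{lema}
\begin{proof}
Choose $y^-<y<y^+$ in $J$, and let $S$ be one of the states $F(y^-)$, $F(y)$, $F(y^+)$. If $S$ is $F(s_1)$ or $F(s_2)$, then adaptation gives a nondegenerate subinterval of $J$ on which $F_h=S$. Otherwise $F(s_1)<S<F(s_2)$, and Lemma \ref{lem:ins} creates a point of $J$ with state $S$. By {\bf F3}, it creates a nondegenerate interval if $F^{-1}(S)$ is nondegenerate. So, after a free modification which keeps $h$ adapted to $X$, there are $v^-<v<v^+$ in $J$ such that
\[
F_h(v^\pm)=F(y^\pm),\qquad F_h(v)=F(y),
\]
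and such that $F_h$ is constant near $v$ if the fiber of $F$ containing $y$ is nondegenerate. If $y=v$, we are done. We assume that $y<v$; the other case follows by the change $x\mapsto-x$.

Take $z\in(s_1,y)$ and $\mJ:=F((s_1,y])$. We claim that a free modification makes $F_h(z)$ greater than or equal to some element of $\mJ$, while keeping the adaptation and the above properties of $v$ and $v^+$. Suppose that $F_h(z)$ is lower than all of $\mJ$. Then so is $F(s_1)$. By {\bf F2} at $s_1$, every gap above $F(s_1)$ and below all of $\mJ$ is upward. Also, $F_h(z)$ is finite. Indeed, if $F_h(z)=-\infty$, then $-\infty$ is not rigid, so the lowest gap is downward, contrary to what we have just seen. No witness is needed immediately to the right of $s_1$. Hence all the witnesses for $X$, $v$ and $v^+$ either lie in $[-R,s_1]$ or have state at least $F(y)$. Lemma \ref{lem:lift} proves the claim.

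If $F$ is constant on $J$, then $F_h=F(y)$ on $[z,v]$, which contains $y$ in its interior, and we are done. Otherwise $F_h(z)$ and $F_h(v^+)$ lie between elements of $F(J)$. So they are finite, and
\[
\mean{x_h(\cdot,v^+)-x_h(\cdot,z)}\le d.
\]
We apply Lemma \ref{lem:steer} with $z'=v^+$. It transfers to $y$ the properties of $v$, and it changes nothing near $X$.
\end{proof}

\begin{prop}\label{prop:real}
Let $F$ be compatible, and let $h_0\in\mH$ be adapted to a $d$-partition $X_0$. For each $\ep>0$ there is $h\in\mH$ with $F_h=F$ such that $h-h_0$ has size at most $\kappa(d)+\ep$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:part}, there is a dense sequence $(y_k)$ of different points of $I\setminus X_0$ such that $X_k:=X_0\cup\{y_1,\dots,y_k\}$ is a $d_k$-partition, where $d_k\le d$ and $d_k\to0$. Enumerate the gaps as $\gamma_1,\gamma_2,\dots$.

Assume that $h_{k-1}\in\mH$ is adapted to $X_{k-1}$. Choose $T_k$, greater than $k$ and than the previous times, so large that
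\begin{itemize}
\item[-] $\|h_{k-1}-h_0\|_t\le\ep/(2k)$ for $t\ge T_k$;
\item[-] for $s\in X_{k-1}$ and $i\le k$, the value $x_{h_{k-1}}(T_k,s)$ is above $b_{\gamma_i}(T_k)$ if $F(s)>\gamma_i$, and below it if $F(s)<\gamma_i$.
\end{itemize}
Lemma \ref{lem:add} provides $h_k$, adapted to $X_k$ and equal to $h_{k-1}$ for $t\le T_k$, such that $h_k-h_{k-1}$ has size less than $\kappa(d_{k-1})+\ep/(2k)$.

Define $h:=h_{k-1}$ for $t\le T_k$. On $[T_k,T_{k+1}]$ we have $\|h-h_0\|_t\le\kappa(d_{k-1})+\ep/k$. So $h\in\mH$, and the bound on the size holds. If $s\in\bigcup_kX_k$ and $\gamma$ is a gap, then $x_h(T_k,s)$ lies on the side of $b_\gamma(T_k)$ prescribed by $F(s)$ for all large $k$. Thus no gap separates $F_h(s)$ from $F(s)$, and so $F_h=F$ on a dense set.

For any gap $\gamma$, the intervals $\{F_h>\gamma\}$ and $\{F>\gamma\}$ therefore have the same endpoints. By {\bf F2}, which holds for both maps, they are both open or both closed in $I$. Hence they coincide, and $F_h=F$.
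\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{th:main}]
Take $1$-partitions $X^+$ for $F$ and $X^-$ for $P$. After a common reparametrization, we may assume that the domain is $I$ and that all the points of $X^\pm$ other than $\pm R$ lie in $(-\rho,\rho)$. We first construct an element of $\mH$ adapted to $X^+$. Any element of $\mH$ is adapted at $\pm R$, by {\bf F2} and {\bf F3}.

Lemma \ref{lem:ins} provides $h_1\in\mH$ having a solution in each finite state of $F(X^+)$, and an interval of them if the state is flexible. If $F$ takes an infinite value at an interior point, then that state is not rigid. In this case it is the state of all the solutions which, at a late time, lie in $(\rho,\rho+1)$ or in $(-\rho-1,-\rho)$, respectively. So, for a large $T$, there are values $v_s\in(-\rho-1,\rho+1)$, strictly increasing in $s\in X^+\setminus\{\pm R\}$, with the following property. The solution for $h_1$ with value $v_s$ at time $T$ has state $F(s)$, and so do all the nearby solutions if the fiber of $F$ containing $s$ is nondegenerate.

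Join $(0,s)$ to $(T,v_s)$ by pairwise disjoint graphs of $C^1$ functions $\xi_s\colon[0,T]\to(-\rho-1,\rho+1)$ which solve $x'=h_1(t,x)$ near $0$ and near $T$. Add to $h_1$ the functions $\xi_s'(t)-h_1(t,\xi_s(t))$, multiplied by narrow cutoff functions of $x-\xi_s(t)$. The resulting map belongs to $\mH$ and is adapted to $X^+$.

Proposition \ref{prop:real} now gives a perturbation $p_+$ with $F_{g+p_+}=F$. By time reversal, there is an analogous map $p_-$, vanishing for $t\ge0$, with $P_{g+p_-}=P$. Then $g+p_-+p_+$ belongs to $\mT$ and has diagram $(P,F)$.
\end{proof}

\section{The case of finitely many states}\label{sec:4}
Assume that $\mS_-$ and $\mS_+$ are finite. Then each finite state has one gap immediately below it and one immediately above it. It is
\begin{itemize}
\item[-] a \emph{basin} if the lower gap is upward and the upper one is downward;
\item[-] a \emph{threshold} if the lower gap is downward and the upper one is upward;
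\item[-] \emph{semistable} if both gaps have the same orientation.
\end{itemize}
By {\bf F1} and {\bf F2}, the fiber of a basin is a nonempty open interval, that of a threshold is a nonempty compact interval in $(-R,R)$, and that of a semistable state is empty or a half-open interval. Lemma \ref{lem:ins} and {\bf F3} then show that basins and semistable states are flexible.

We call \emph{optional} the semistable states and the flexible thresholds. Let $n_\pm$ be the number of thresholds and $k_\pm$ the number of optional states in $\mS_\pm$. Recall that the Delannoy number
\[
D(m,n)=\sum_{k\ge0}2^k\binom mk\binom nk
\]
counts the lattice paths from $(0,0)$ to $(m,n)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. Equivalently, it counts the relative positions of two subsets of a line with $m$ and $n$ points, coincidences being allowed.

\begin{teor}\label{th:count}
If $\mS_-$ and $\mS_+$ are finite, the number of dynamical cases is exactly
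\begin{equation}\label{eq:count}
\sum_{i=0}^{k_-}\sum_{j=0}^{k_+}\binom{k_-}i\binom{k_+}jD(n_-+i,\,n_++j).
\end{equation}
\end{teor}
\begin{proof}
Let $\gamma_0<\dots<\gamma_n$ be the future gaps. By {\bf F2}, a compatible map $F$ is determined by the points $c_l:=\inf\{F>\gamma_l\}$. Each inequality of the chain
\[
-R\le c_0\le\dots\le c_n\le R
\]
corresponds to a state. Compatibility means precisely that it is strict for the basins and the nonrigid infinite states, and that it is an equality for the rigid states. Both alternatives are allowed for the optional states.

If we disregard the semistable states, then the basins and the nonrigid infinite states alternate with the remaining ones, so there are $n_++1$ of them. Hence, if the inequality is strict for $j$ optional states, then $F$ has $n_++j$ jump points in $(-R,R)$, and these can be placed arbitrarily. The same applies to $P$. Up to equivalence, $(P,F)$ is determined by the two chosen sets of optional states and by the relative position of the two sets of jump points, and it determines these data. Theorem \ref{th:main} completes the proof.
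\end{proof}

If there are no optional states, we write $a_1<\dots<a_{n_-}$ for the jump points of $P_g$ and $r_1<\dots<r_{n_+}$ for those of $F_g$. Each one is the fiber of a threshold. We identify these points with the corresponding solutions of \eqref{eq:tran}.

\begin{teor}\label{th:hyp}
Assume that there are finitely many states and that all the finite ones are hyperbolic. Then $n_-$ is the number of attractive past states, $n_+$ is the number of repulsive future states, and the following holds for $g\in\mT$.
\begin{itemize}
\item[\rm(i)] The only solution which approaches the $i$-th attractive past state as $t\to-\infty$ is $a_i$. The only one which approaches the $j$-th repulsive future state as $t\to\infty$ is $r_j$.
\item[\rm(ii)] The dynamical case is given by the relative position of the $a_i$ and the $r_j$. All the $D(n_-,n_+)$ positions occur.
\item[\rm(iii)] The attractive hyperbolic solutions are the bounded $a_i$ which differ from every $r_j$. The repulsive ones are the bounded $r_j$ which differ from every $a_i$. In particular, there are at most $n_-+n_+$ hyperbolic solutions.
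\end{itemize}
\end{teor}
\begin{proof}
By Lemma \ref{lem:hyp}, the repulsive future states and the attractive past states are rigid thresholds, and the other finite states are basins. So $k_\pm=0$, and (i) and (ii) follow from Theorem \ref{th:count} and its proof. Remark \ref{rm:hyp} gives (iii).
\end{proof}

\subsection{The concave and d-concave cases}
The \emph{$\omega$-limit set} of $g_+$ consists of the limits, uniform on compact sets, of the sequences $g_+(t+t_k,x)$ with $t_k\to\infty$. The \emph{$\alpha$-limit set} of $g_-$ is defined with $t_k\to-\infty$. A map $f(t,x)$ is \emph{concave} (resp.\ \emph{d-concave}) if $f(t,\cdot)$ (resp.\ $f_x(t,\cdot)$) is concave for all $t$. Its divided differences in $x$ with three (resp.\ four) nodes are then nonpositive; see \cite[Proposition 2.1]{dno4}.

\begin{prop}\label{prop:conc}
If one element of the $\omega$-limit set of $g_+$ is concave (resp.\ d-concave), then there are at most two (resp.\ three) finite future states. The same holds for the $\alpha$-limit set of $g_-$ and the past states.
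\end{prop}
\begin{proof}
Let $n=3$ (resp.\ $n=4$), and suppose that $\ph_1<\dots<\ph_n$ are pseudosolutions in different states. Let $b$ be a barrier between $\ph_1$ and $\ph_2$. Replacing one of these two functions by $b$, we get bounded functions $u_1<\dots<u_n$ whose distances are eventually bounded away from $0$. Put $\Pi_i:=\prod_{j\ne i}(u_i-u_j)$. Since $\Pi_1$ and $\Pi_2$ have opposite signs, we can choose the position of $b$ so that, for some $c>0$ and all large $t$,
\[
V:=\sum_{i=1}^n\frac{u_i'}{\Pi_i}\le\sum_{i=1}^n\frac{g_+(t,u_i)}{\Pi_i}-2c .
\]
The last sum is a divided difference of $g_+(t,\cdot)$. By hypothesis, it is at most $c$ on arbitrarily long and late intervals of time, on which $V\le-c$. On the other hand, for $n=3$ and $n=4$, respectively,
\begin{align*}
\frac d{dt}\log\frac{u_3-u_2}{u_2-u_1}&=(u_3-u_1)\,V,\\
\frac d{dt}\log\frac{(u_4-u_3)(u_2-u_1)}{(u_4-u_1)(u_3-u_2)}&=(u_3-u_1)(u_4-u_2)\,V .
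\end{align*}
This contradicts the boundedness of these logarithms. Time reversal changes the sign of the divided differences, and then the other position of $b$ gives the contradiction.
\end{proof}

Recall that two bounded solutions are \emph{uniformly separated} if their distance is bounded away from $0$ on $\R$.

\begin{coro}\label{coro:conc}
Assume that the $\alpha$-limit set of $g_-$ and the $\omega$-limit set of $g_+$ each contain a concave or d-concave map. Then there are finitely many dynamical cases, counted by \eqref{eq:count}. Moreover:
\begin{itemize}
\item[\rm(i)] Assume that both maps are concave, that $g_\pm<0$ for large $|x|$, and that each limit equation has two uniformly separated hyperbolic solutions. Then there are exactly three cases:
\begin{itemize}
\item[] {\sc Case A} ($r_1<a_1$), with two hyperbolic solutions;
\item[] {\sc Case B} ($r_1=a_1$), with a unique bounded solution, which is not hyperbolic;
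\item[] {\sc Case C} ($r_1>a_1$), with no bounded solutions.
\end{itemize}
\item[\rm(ii)] Assume that both maps are d-concave, that $x\,g_\pm(t,x)<0$ for large $|x|$, and that each limit equation has three uniformly separated hyperbolic solutions. Then there are exactly five cases:
\begin{itemize}
\item[] {\sc Case A} ($a_1<r_1<a_2$), with three hyperbolic solutions;
\item[] {\sc Cases B1} ($r_1=a_1$) and {\sc B2} ($r_1=a_2$), with one;
\item[] {\sc Cases C1} ($r_1<a_1$) and {\sc C2} ($r_1>a_2$), with two.
\end{itemize}
\end{itemize}
\end{coro}
\begin{proof}
The first assertion follows from Proposition \ref{prop:conc} and Theorem \ref{th:count}. In (i) and (ii), the given hyperbolic solutions represent different hyperbolic states by Lemma \ref{lem:hyp}, and Proposition \ref{prop:conc} excludes other finite states. Attractive and repulsive states alternate, and the highest one is attractive because $g_\pm<0$ for large $x$. So $(n_-,n_+)$ is $(1,1)$ in (i) and $(2,1)$ in (ii).

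In (i), the solutions bounded in the past are those with $s\le a_1$, and those bounded in the future are those with $s\ge r_1$. In (ii), all the solutions are bounded in the future, and those bounded in the past are those with $a_1\le s\le a_2$. Theorem \ref{th:hyp} gives the remaining assertions.
\end{proof}

Under the hypotheses of \cite[Theorems 4.7 and 6.4]{dno4}, the hyperbolic solutions of the limit equations are uniformly separated \cite[Theorems 3.6 and 5.6]{dno4}, and all the elements of the limit sets are concave or d-concave. So Corollary \ref{coro:conc} contains both classifications. Its concavity assumption holds as soon as $g_\pm(t,\cdot)$ is concave or d-concave on arbitrarily long intervals tending to $\pm\infty$, however sparse these are.

\begin{exa}
Let $g_\pm$ be independent of $t$, with finitely many zeros. Every other constant is a barrier, so each pseudosolution converges to a zero, and the finite states are the zeros.

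For $g_\pm=-x(x^2-1)(x^2-4)$ we have $(n_-,n_+)=(3,2)$, and there are $D(3,2)=25$ cases. For $g_\pm=-x^2$, which is concave but has no hyperbolic solutions, we have $n_\pm=0$ and $k_\pm=1$. Then \eqref{eq:count} gives $1+1+1+3=6$ cases.
\end{exa}

\section{Critical transitions and persistence}\label{sec:5}
In the next result the limit equations may vary with the parameter. Since the states depend only on the asymptotic behavior of the law, we can regard each map as its own past and future.

\begin{teor}\label{th:fam}
Let $g^c$, with $c$ in a metric space, be $C^1$-admissible coercive maps with a common radius, depending continuously on $c$ in the uniform norm of $\R\times I$. Assume that each $g^c$ has finitely many states, none of them optional, and that $n_-$ and $n_+$ do not depend on $c$. Then $a_i(c)$ and $r_j(c)$ are continuous. Hence their relative position is constant near any $c_0$ at which $a_i(c_0)\ne r_j(c_0)$ for all $i$ and $j$. If $a_i(c_0)=r_j(c_0)$, then this solution is bounded and nonhyperbolic.
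\end{teor}
\begin{proof}
Fix $c_0$, $j$ and a small $\eta>0$, and write $r_j:=r_j(c_0)$. Let $b^-<b^+$ be the barriers $b_\gamma$ of the two gaps adjacent to the $j$-th future threshold of $g^{c_0}$. For a large $T$, their differential inequalities hold with a uniform margin on $[T,\infty)$, and
\[
x_{g^{c_0}}(T,r_j-\eta)<b^-(T),\qquad x_{g^{c_0}}(T,r_j+\eta)>b^+(T).
\]
All this remains true for $g^c$ if $c$ is close to $c_0$. So $F_{g^c}(r_j-\eta)$ lies below a downward gap, and $F_{g^c}(r_j+\eta)$ lies above a higher upward gap. There is a threshold between these gaps, and its fiber is contained in $(r_j-\eta,r_j+\eta)$. These $n_+$ disjoint intervals account for all the jump points of $F_{g^c}$, which proves the continuity of $r_j(c)$. That of $a_i(c)$ follows by time reversal.

If $a_i=r_j$, then both states of this solution are thresholds, and hence finite. By Lemma \ref{lem:hyp}, its future state is not attractive and its past state is not repulsive. Remark \ref{rm:hyp} completes the proof.
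\end{proof}

In the setting of Theorem \ref{th:hyp}, every critical transition is therefore a collision of a solution coming from an attractive past state with a solution going to a repulsive future state. This is the nonautonomous saddle-node pattern of \cite[Theorems 4.9 and 6.6]{dno4}.

We say that $g\in\mT$ is \emph{persistent} if there is $\ep>0$ such that every $h\in\mT$ with $\sup_{\R^2}(|h-g|+|h_x-g_x|)<\ep$ is in the same dynamical case as $g$. Our last result makes no assumption on the states, and it shows that the absence of optional states in Theorem \ref{th:fam} is essential.

\begin{teor}\label{th:pers}
A map $g\in\mT$ is persistent if and only if there are finitely many states, none of them is optional, and $a_i\ne r_j$ for all $i$ and $j$. Thus the number of persistent cases is $\binom{n_-+n_+}{n_-}$ if the first two conditions hold, and zero otherwise.
\end{teor}
\begin{proof}
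Sufficiency follows from Theorem \ref{th:fam}, applied to a small uniform neighborhood of $g$ in $\mT$. Assume now that $g$ is persistent, and define $\mH$ from it. We reason with the future states; the past ones are treated in the same way.

\emph{Step 1: $F_g$ attains every state, and the fiber of each nonrigid state is nondegenerate.} For the finite states, Lemma \ref{lem:ins} would otherwise change the dynamical case. For the infinite ones, this follows from {\bf F1} and {\bf F2}.

\emph{Step 2: each nondegenerate fiber is open in $I$.} Suppose that the fiber of $S$ has a maximum $s<R$ and an infimum $c<s$. (The case of a minimum is symmetric.) Given $d>0$, take $\eta>0$ such that $(s,s+\eta)$ is $d$-narrow for $F_g$. Let $\Lambda$ be the increasing affine map from $(c,s+\eta)$ onto $(s,s+\eta)$. Define $F:=F_g\circ\Lambda$ on $(c,s+\eta)$, and $F:=F_g$ elsewhere.

The map $F$ is compatible. The only condition which is not immediate is {\bf F2} at $c$ for a downward gap $\gamma>F(c)$. In that situation $F_g<\gamma$ near $c$, so $S<\gamma$, so $F_g<\gamma$ near $s$, and hence $F<\gamma$ near $c$.

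Take a $d$-partition for $F_g$, remove its points in $(c,s+\eta)$, and add $c$ and $s+\eta$. We obtain a $d$-partition for $F$ to which $g$ is adapted. Proposition \ref{prop:real} gives $h\in\mH$ with $F_h=F$, and $h$ is as close to $g$ as we wish if $d$ is small. But $F^{-1}(S)$ has at most one point, which contradicts persistence.

\emph{Step 3: there are finitely many states.} Otherwise, Step 1 and the compactness of $I$ provide a point $s$ and a sequence converging to it, say $s_n\downarrow s$, such that the states $F_g(s_n)$ are finite and strictly decreasing. Put $\ph_n:=x_g(\cdot,s_n)$. Then $\mean{\ph_n-\ph_{n+2}}\to0$. Take $y<y'$ in $(s_2,s_1)$.

Assume that, after $n-1$ compactly supported perturbations, the solutions through $y$ and $y'$ eventually lie between $\ph_{n+1}$ and $\ph_n$. Apply Lemma \ref{lem:steer} between the solutions which eventually coincide with $\ph_{n+2}$ and $\ph_n$, to move the solution through $y'$ below $\ph_{n+1}$. Start at a time greater than $n$ and later than the previous perturbations. Then both solutions eventually lie between $\ph_{n+2}$ and $\ph_{n+1}$.

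The sizes of these perturbations tend to $0$, so adding all of them gives a map $h\in\mH$. The solution through $s$ is unchanged, and the solution through $y'$ is below each $\ph_n$ at arbitrarily large times. Hence
\[
F_g(s)\le F_h(y)\le F_h(y')\le F_g(s_n)\qquad\text{for all }n.
\]
Since $F_g$ attains every state, $F_h(y)=F_h(y')=F_g(s)$. So this state is not rigid. By Steps 1 and 2, $F_g$ is constant near $s$, a contradiction.

\emph{Step 4: conclusion.} The fiber of an optional state would be nondegenerate by Step 1, and it would not be open. So Step 2 excludes optional states. Finally, suppose that $a_i=r_j$. Take a small compactly supported perturbation $p\ge0$ which is positive at a point of this solution. It leaves $a_i$ fixed and it decreases $r_j$, so it changes the dynamical case. This proves necessity. The relative positions without coincidences number $\binom{n_-+n_+}{n_-}$, and all of them occur by Theorem \ref{th:main}.
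\end{proof}

\end{document}
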